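# Robust chaos and arbitrary dynamics in the competition for two essential resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard chemostat model of competition for essential resources, with Monod kinetics, Liebig's law of the minimum and a common removal rate. Simulations by Huisman and Weissing indicate that, with several resources, this model has chaotic attractors carrying more species than resources. We prove that such attractors exist and that two resources suffice, which is the smallest possible number. They occur for every sufficiently large number of species, persist on open sets of parameters, and can have any number of expanding directions. More generally, every smooth flow on a closed manifold occurs on an attractor of the model, up to additional phases and an arbitrarily small error.

**Keywords.** Resource competition · Paradox of the plankton · Chaotic attractor · Singular perturbation theory · Invariant manifolds · Cubic splines

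## 1 Introduction

Lakes and oceans sustain dozens of phytoplankton species on a handful of limiting nutrients. At a generic equilibrium, however, the number of species cannot exceed the number of resources. This discrepancy is Hutchinson's paradox of the plankton [13], and it raises the question of which non-equilibrium dynamics competition alone can produce in a constant environment.

The standard model for $n$ species with densities $N_i$ and $k$ essential resources with concentrations $R_j$ is [12, 23]

$$
\begin{aligned}
\dot N_i&=N_i\big(\mu_i(R)-D\big),\qquad \mu_i(R)=r_i\min_j\frac{R_j}{K_{ji}+R_j},\\
\dot R_j&=D(S_j-R_j)-\sum_i c_{ji}\,\mu_i(R)N_i .
\end{aligned}\tag{1}
$$

The parameters $D,S_j,r_i,K_{ji},c_{ji}$ are positive. For one resource and distinct break-even concentrations, at most one species survives [11]. For two resources, convergence to equilibrium was shown for two species in [10]. Li and Smith [16] proved it for three species, and for more species under further conditions. For three resources, periodic coexistence of three and of four species was obtained in [15, 17].

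Huisman and Weissing [12] proposed that (1) resolves the paradox through its own fluctuations. Their simulations show oscillations for three or more resources, and chaotic coexistence of twelve species on five resources. Whether such coexistence is robust was questioned in [20]. To our knowledge, it has not been proved for any $k$ that (1) has a chaotic attractor with more species than resources.

We prove this for $k=2$. Let $\varphi^t$ be a smooth flow on a closed manifold $M$. For every large $n$ we find an open set of parameters for which an iterate of a Poincaré map of (1) has an attracting invariant manifold $M\times S^1$. All $n$ species are present on this manifold, and the iterate is as close as we wish to

$$
(x,\alpha)\mapsto(\varphi^1(x),\alpha).
$$

Taking an Anosov flow gives robust chaos with any number of expanding directions. The precise statements are Theorem 1 and Corollary 1 in §4.

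Arbitrary dynamics is known for general competitive systems [22] and parabolic equations [19], and chaos has been constructed in large Lotka–Volterra systems [14]. Armstrong and McGehee [1] obtained coexistence of any number of species on four resources, with growth functions designed for the purpose. These constructions have a free function or a free matrix at their disposal. In (1), each species has five parameters and perceives the others only through two concentrations. We overcome this restriction in two steps.

First, five species generate an attracting periodic orbit. Rare species then interact by deforming this orbit, and their slow dynamics is a Lotka–Volterra system whose rank is not bounded by the number of resources. Invasion of a resident cycle also appears in [17], and shaping a reduced vector field by additional slow components is used for reaction–diffusion fronts in [4, 5].

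Second, we make the interaction matrix arbitrary. The minimum in (1) gives the interaction kernel a jump in its third derivative. Because of this jump, a cluster of species that change their limiting resource at almost the same concentration is governed by a cubic spline. The knots of the spline can be chosen to give the cluster any prescribed effect on the other species.

In §2 we reduce (1) to a piecewise linear feedback system. In §3 we derive the interaction of rare species and show that it can be prescribed. The main result is proved in §4 and discussed in §5. The periodic orbit is constructed in Appendix A.

## 2 Reduction to a piecewise linear feedback system

Fix an integer $\ell\ge1$, a closed manifold $\mathcal M$, and an open set $\mathcal U$ of $C^\ell$ diffeomorphisms of $\mathcal M$. A compact invariant manifold is *$\ell$-normally attracting* if it is $\ell$-normally hyperbolic in the sense of [9] with no unstable normal directions.

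**Definition 1.** A smooth map $P$ *realizes* $\mathcal U$ if there are an iterate $P^k$ and a $C^\ell$ embedding $\iota$ of $\mathcal M$ such that $\iota(\mathcal M)$ is invariant and $\ell$-normally attracting for $P^k$, and $\iota^{-1}P^k\iota\in\mathcal U$. A flow realizes $\mathcal U$ if its time-$t$ map does for some $t>0$.

Such a manifold persists under $C^\ell$-small perturbations of the map and moves continuously in $C^\ell$ [9]. The map need not be invertible in the normal directions [3]. This gives the following principle.

> **(P)** If $P$ realizes $\mathcal U$, then so does every map that is $C^\ell$-close to $P^k$ near $\iota(\mathcal M)$.

We combine (P) with two standard forms of slow manifold reduction.

**Lemma 1.**

*(a) Consider a smooth system $x'=f(x,v,\nu)$, $\nu v'=g(x,v,\nu)$, where $g(x,v,0)=A(x)(v-v_0(x))$ and $A(x)$ is Hurwitz. As $\nu\downarrow0$, solutions converge to $(x(t),v_0(x(t)))$, where $x'=f(x,v_0(x),0)$. The convergence is locally uniform for $t>0$ and includes derivatives of any fixed order in $t$ and in the initial data. If the reduced flow realizes $\mathcal U$, so does the full flow for small $\nu>0$.*

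*(b) Let $P_\nu$ be a smooth family of local diffeomorphisms such that $P_0$ has a normally attracting manifold of fixed points. On the resulting slow manifold write $P_\nu=\mathrm{id}+\nu Y+O(\nu^2)$. If the flow of $Y$ realizes $\mathcal U$, so does $P_\nu$ for small $\nu>0$.*

*Proof.* The convergence in (a) is part of Fenichel's theory [6]. In (b), straighten the slow manifold and its stable fibres over a compact set [9, 18]. The map becomes
$$(x,v)\mapsto\big(x+\nu Y(x)+O(\nu^2),\,\Lambda(x,v,\nu)v\big),$$
with first component independent of $v$ and with $\Lambda$ contracting. Hence $P_\nu^{\lfloor t/\nu\rfloor}$ converges in $C^\ell$ to $(x,v)\mapsto(e^{tY}x,0)$. In both cases the limit map realizes $\mathcal U$ for a suitable $t$, and (P) applies. □

The system to which we reduce (1) is

$$
\psi_i'=\sigma_i\big(\min\{s,\kappa_i\}-b_i\big),\qquad s=S+\sum_i m_ie^{\psi_i}.\tag{2}
$$

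We call $\sigma_i>0$ the *slope* and $\kappa_i$ the *cap* of species $i$. The caps are distinct. The constants $S,b_i,m_i$ are real, so the weights $m_i$ may have either sign.

An orbit is *regular* if $s'\neq0$ whenever $s$ equals a cap. Along regular orbits, a Poincaré map is a finite composition of hitting maps of smooth flows. It is therefore smooth in the initial point and in the parameters. Since the vector field is continuous, its first derivatives are given by the usual variational equation.

**Proposition 1.** *Suppose that (2), with $n-1$ species, has a Poincaré map along regular orbits that realizes $\mathcal U$, on a section where $s$ differs from all caps. Then (1), with $n$ species and two resources, has a Poincaré map in the positive orthant that realizes $\mathcal U$, for a nonempty open set of parameters.*

### 2.1 Slow–fast scaling (Proof of Proposition 1)

Rescale time in (2) so that all $\sigma_i<1$, and fix $C>\max|m_i|$. Take $D=1$, $S_2=1+C$ and $S_1=S_2+\varepsilon S$. For $1\le i\le n-1$ set

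$$
\begin{gathered}
r_i=\frac1{1-\sigma_i},\qquad c_{1i}=C-m_i,\qquad c_{2i}=C,\\
K_{1i}=(r_i-1)(1+\varepsilon b_i),\qquad K_{2i}=(r_i-1)\big(1+\varepsilon(b_i-\kappa_i)\big).
\end{gathered}
$$

Add a species $0$ with $r_0=2$, $K_{10}=\frac12$, $K_{20}=1$ and $c_{10}=c_{20}=C$. It is limited by the second resource when $R$ is near $(1,1)$. All parameters are positive for small $\varepsilon>0$.

Introduce coordinates $(\psi,v,e_1,e_2)$ by

$$
N_i=\varepsilon e^{\psi_i}\ \ (i\ge1),\qquad R_2=1+\varepsilon v,\qquad \varepsilon e_j=R_j+\sum_{i\ge0}c_{ji}N_i-S_j .
$$

Then $N_0=1+O(\varepsilon)$ and $R_1=1+\varepsilon s$, where $s=S+\sum m_ie^{\psi_i}+v+e_1-e_2$. In the time $\varepsilon t$, system (1) becomes

$$
\begin{aligned}
\psi_i'&=\sigma_i\big(\min\{s,\kappa_i+v\}-b_i\big)+O(\varepsilon),\\
\varepsilon v'&=-\tfrac C2v-e_2+O(\varepsilon),\qquad \varepsilon e_j'=-e_j .
\end{aligned}
$$

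Species $i$ changes its limiting resource on a hypersurface $S+\sum m_je^{\psi_j}+e_1-e_2=\kappa_i+O(\varepsilon)$. For each choice of limiting resources the right-hand sides are smooth, and Lemma 1(a) applies. The critical manifold is $v=e_1=e_2=0$, and the reduced system is the corresponding piece of (2).

An orbit starting on the section passes its initial layer before meeting any switching hypersurface. Afterwards $e_j'$ and $\varepsilon v'$ tend to zero with $\varepsilon$. So it crosses these hypersurfaces transversally and in the same order as the orbit of (2), and each hitting map converges in $C^\ell$. If $P$ denotes the Poincaré map of (2), that of (1) thus converges in $C^\ell$ to $(\psi,v,e)\mapsto(P(\psi),0,0)$.

By (P), it realizes $\mathcal U$ for small $\varepsilon$. For such an $\varepsilon$ it depends smoothly on all parameters of (1), so (P) also gives openness. □

## 3 Interaction of rare species along a periodic orbit

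The following proposition is proved in Appendix A.

**Proposition 2 (The resident cycle).** *There is a system (2) with four species and a regular periodic orbit whose nontrivial multipliers lie inside the unit circle, such that:*

1. *two caps equal $0$ and $1$, and the other two exceed $1$;*
2. *in one period, $s$ traverses $[0,1]$ once upwards and once downwards with $s'\ne0$, and otherwise lies outside $[0,1]$;*
3. *the mean of $\min\{s,\frac12\}$ is positive.*

Write this system as $\xi'=V(s)$, $s=\Phi(\xi)$, with $\xi\in\mathbb R^4$. Denote the orbit by $\xi_0(t)$, $s_0(t)$ and its period by $T$. Let $t=0$ be the upward crossing of the section $\Sigma=\{\Phi=\frac34\}$. For $0\le\kappa<\frac34$, the set $\{t\in[0,T]:s_0(t)<\kappa\}$ is an interval $(t_1(\kappa),t_2(\kappa))$. Put

$$
b(\kappa)=\frac1T\int_0^T\min\{s_0,\kappa\}\,dt,\qquad
\theta_\kappa(t)=\int_0^t\big(\min\{s_0,\kappa\}-b(\kappa)\big)\,dt' .
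$$

The linear response of the cycle to a perturbation $f(t)$ of $s$ is the solution $(\eta,u,\tau)$ of

$$
\eta'=V'(s_0)u,\quad u=f+D\Phi(\xi_0)\eta,\quad \eta(T)+\tau\xi_0'(T)=\eta(0)\in T_{\xi_0(0)}\Sigma .\tag{3}
$$

It exists and is unique, because $1$ is not an eigenvalue of the linearized Poincaré map. Define

$$
\Lambda_\kappa f=\int_{t_1(\kappa)}^{t_2(\kappa)}u\,dt+\tau\big(\kappa-b(\kappa)\big),\qquad
F(\kappa;\lambda,\sigma)=\Lambda_\kappa\big(e^{\sigma\theta_\lambda}\big).
$$

Now add $\hat n$ rare species with distinct caps $\kappa_i\in(\frac12,\frac34)$ and slopes $\sigma_i$. For arbitrary real $m_i,\beta_i$ and small $\nu$, take

$$
s=\Phi(\xi)+\nu\sum_{i=1}^{\hat n}m_ie^{\psi_i},\qquad b_i=b(\kappa_i)-\frac{\nu\beta_i}{\sigma_iT}.
$$

Let $P_\nu$ be the Poincaré map on $\Sigma\times\mathbb R^{\hat n}$, and let $w$ be the value of $\psi$ on this section.

**Lemma 2.** *If the flow of*
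$$
w_i'=\sum_{j}A_{ij}m_je^{w_j}+\beta_i,\qquad A_{ij}=\sigma_iF(\kappa_i;\kappa_j,\sigma_j),\tag{4}
$$
*realizes $\mathcal U$, then so does $P_\nu$ for small $\nu>0$, and the orbits involved are regular.*

*Proof.* For bounded $w$, small $\nu$ and $\xi$ near $\xi_0(0)$, the orbits are regular by Proposition 2. Thus $P_\nu$ is a smooth family. The set $\{\xi_0(0)\}\times\mathbb R^{\hat n}$ is a normally attracting manifold of fixed points of $P_0$, and along the corresponding orbits $\psi_j(t)=w_j+\sigma_j\theta_{\kappa_j}(t)$.

On the slow manifold write $\xi(t)=\xi_0(t)+\nu\eta(t)+O(\nu^2)$, with return time $T+\nu\tau+O(\nu^2)$. Since $w$ changes by $O(\nu)$ in one return, invariance at order $\nu$ is exactly (3) with $f=\sum_jm_je^{w_j}e^{\sigma_j\theta_{\kappa_j}}$. Integrating (2) shows that $w_i$ changes by $\nu(\sigma_i\Lambda_{\kappa_i}f+\beta_i)+O(\nu^2)$. Now apply Lemma 1(b). □

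The matrix $A$ has $\hat n^2$ entries but only $2\hat n$ parameters. Its Schur complements can nevertheless be prescribed.

**Proposition 3 (Prescribing the interaction).** *Let $B$ be a real $p\times p$ matrix. For every sufficiently large $\hat n$, write $A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}$ with $A_{11}$ of size $p\times p$. The caps and slopes can be chosen so that all principal minors of $A_{22}$ are nonzero and $A_{11}-A_{12}A_{22}^{-1}A_{21}$ is arbitrarily close to $B$.*

The proof occupies the next two subsections.

### 3.1 Structure of the interaction kernel

**Lemma 3.** *There are an open interval $I\subset(\frac12,\frac34)$ and a number $\sigma_0>0$ such that the following hold for $\kappa,\lambda\in I$ and $\sigma>\sigma_0$.*

*(a) The kernel $F$ is $C^2$ in $\kappa$, analytic in $\sigma$, and smooth for $\kappa\neq\lambda$. Locally uniformly,*
$$
F(\kappa;\lambda,\sigma)=F^-(\kappa;\lambda,\sigma)+\omega(\lambda,\sigma)(\kappa-\lambda)_+^3+O\big((\kappa-\lambda)_+^4\big),
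$$
*where $F^-$ and $\omega$ are smooth and $\omega>0$.*

*(b) Fix $\lambda\in I$ and distinct points $\lambda_1,\dots,\lambda_k\in I$, one of which may equal $\lambda$. The vectors $\big(\partial_\kappa^dF(\lambda_i;\lambda,\sigma)\big)_{1\le i\le k,\,0\le d\le2}$ with $\sigma>\sigma_0$ span $\mathbb R^{3k}$.*

*Proof.* Call $t$ a switching time if $s_0(t)$ equals a cap of a resident species.

(a) We have
$$
\partial_\kappa\Lambda_\kappa f=\sum_{i=1,2}\frac{u(t_i(\kappa))}{|s_0'(t_i(\kappa))|}+\tau\big(1-b'(\kappa)\big).\tag{5}
$$
Near $t_i(\lambda)$, the function $f=e^{\sigma\theta_\lambda}$ is $C^1$, and it is smooth in $(t,\lambda,\sigma)$ up to either side. When $s_0$ passes from below $\lambda$ to above $\lambda$, the derivative $f''$ jumps by $-\sigma s_0'f$. By (3), $u-f$ is $C^2$ there and smooth up to either side.

So $F$ is $C^2$ in $\kappa$ and smooth up to the diagonal from both sides. By (5), the jump of $\partial_\kappa^3F$ is
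$$
6\omega=\sigma\left(\frac{e^{\sigma\theta_\lambda(t_1)}}{s_0'(t_1)^2}-\frac{e^{\sigma\theta_\lambda(t_2)}}{s_0'(t_2)^2}\right),\qquad t_i=t_i(\lambda).
$$
The function $\theta_\lambda$ increases on $[0,t_1]$ and on $[t_2,T]$, and it vanishes at $0$ and $T$. Hence $\theta_\lambda(t_1)>0>\theta_\lambda(t_2)$, and $\omega>0$ for large $\sigma$. Analyticity in $\sigma$ holds because $\Lambda_\kappa$ is a bounded linear functional.

(b) We first choose $I$. For $\lambda\in(\frac12,\frac34)$ we have $0<b(\lambda)<\lambda$. Thus $\theta_\lambda$ has exactly two critical points: it rises to a positive maximum, falls to a negative minimum, and rises to $0$. The value $\theta_\lambda(t_1(\lambda))$ is attained at exactly one other time, which lies on the falling arc.

The only switching times on that arc are $t_1(0)$ and $t_2(0)$. To avoid them, consider
$$
d_i(\lambda)=\theta_\lambda(t_i(0))-\theta_\lambda(t_1(\lambda))=\int_{t_1(\lambda)}^{t_i(0)}\big(s_0-b(\lambda)\big)\,dt .
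$$
These functions are analytic on $[0,\frac34)$. Since $b(0)<0$, we have $d_1(\lambda)>0$ for small $\lambda>0$, and $d_2(0)=b(0)\big(T-t_2(0)+t_1(0)\big)<0$. So there is $\lambda_*\in(\frac12,\frac34)$ at which neither vanishes.

By continuity, there are intervals $I\ni\lambda_*$ and $J\subset(0,\infty)$ with the following properties for all $\kappa,\lambda\in I$. The set $\theta_\lambda^{-1}(J)$ consists of a rising and a falling arc, whose closures contain no critical points and no switching times. The rising arc contains $t_1(\kappa)$, and neither arc contains $t_2(\kappa)$.

Suppose now that
$$\Lambda=\sum_{i,d}\alpha_{id}\,\partial_\kappa^d\Lambda_\kappa\big|_{\kappa=\lambda_i}$$
annihilates $e^{\sigma\theta_\lambda}$ for all $\sigma>\sigma_0$. This functional is continuous on $C^1[0,T]$. By analyticity in $\sigma$ it annihilates all powers of $\theta_\lambda$, and hence $h\circ\theta_\lambda$ for all $h\in C_c^\infty(J)$.

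Variation of constants in (3) gives
$$
\Lambda_\kappa f=\int_0^T\Big(\mathbf 1_{(t_1(\kappa),t_2(\kappa))}(t)+\pi_\kappa(t)\cdot V'(s_0(t))\Big)f(t)\,dt\tag{6}
$$
with $\pi_\kappa$ continuous. It also shows that $\tau$ and $(u-f)(t)$ are integrals of $f$ against bounded kernels.

The numbers $v_i=\theta_\lambda(t_1(\lambda_i))\in J$ are distinct. By (5) and its derivative, the zero distribution $h\mapsto\Lambda(h\circ\theta_\lambda)$ is a bounded function plus a combination of the $\delta_{v_i}$ and $\delta'_{v_i}$. The coefficient of $\delta'_{v_i}$ is a nonzero multiple of $\alpha_{i2}$, so $\alpha_{i2}=0$. The coefficient of $\delta_{v_i}$ is then a nonzero multiple of $\alpha_{i1}$, so $\alpha_{i1}=0$. By (6), the remaining function jumps at $v_i$ by $\alpha_{i0}/\theta_\lambda'(t_1(\lambda_i))$, because $V'(s_0)$ is continuous on both arcs. Thus $\alpha_{i0}=0$ as well. □

### 3.2 Clusters of species (Proof of Proposition 3)

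For knots $h_1<\dots<h_L$, let $\mathcal S$ be the space of $C^2$ cubic splines on $\mathbb R$ that vanish at every knot. For $U\in\mathcal S$, let $c_0,\dots,c_L$ be the coefficients of $h^3$ on the successive pieces, and put $z_l(U)=c_l-c_{l-1}$. The numbers $c_0$, $c_L$, $U'(h_1)$, $U''(h_1)$ are coordinates on $\mathcal S$. Let $U^1,U^2\in\mathcal S$ have $c_0=c_L=0$ and $(U',U'')(h_1)=(1,1)$ and $(1,0)$, respectively.

**Lemma 4.** *Let $q:(\sigma_0,\infty)\to\mathbb R^k$ be smooth with values spanning $\mathbb R^k$. Let $\sigma^*>\sigma_0$ and $X\in\mathbb R^k$. For all large $L$ there are knots and a nonempty open set $\Omega\subset\mathbb R^k$ with the following property. For each $\widetilde X\in\Omega$ there are slopes $\sigma_1,\dots,\sigma_L>\sigma_0$ with $\sigma_1=\sigma_L=\sigma^*$ and*
$$
\sum_lz_l(U^1)q(\sigma_l)\equiv X,\qquad \sum_lz_l(U^2)q(\sigma_l)\equiv\widetilde X\pmod{\mathbb Rq(\sigma^*)} .
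$$

*Proof.* On an interval of length $d=h_{l+1}-h_l$ write
$$U^1=a(h-h_l)+b(h-h_l)^2+c_l(h-h_l)^3 .$$
Then $c_l=-a/d^2-b/d$, and on the next interval $(a,b)$ becomes $(-2a-bd,\,-3a/d-2b)$. So $a$ and $b$ have a common sign, which alternates with $l$. Moreover, $|c_l|$ takes every positive value as $d$ varies.

By choosing the spacings successively, we can therefore prescribe all $|c_l|>0$ for $1\le l<L$. For $1<l<L$ we have $z_l(U^1)=(-1)^l(|c_l|+|c_{l-1}|)$. Hence any finite list of nonzero numbers occurs as the values of $z_l(U^1)$ at nonadjacent interior knots, once $L$ is large.

Work modulo $q(\sigma^*)$. The values of $q'$ span the quotient, since $q(\sigma)-q(\sigma^*)=\int_{\sigma^*}^\sigma q'$. Choose finitely many $\sigma^j$ such that the $q(\sigma^j)$ span the quotient and so do the $q'(\sigma^j)$. Write $X\equiv\sum\alpha_jq(\sigma^j)$. For each $j$, assign the slope $\sigma^j$ to two interior knots whose values $z_l(U^1)$ add up to $\alpha_j$. Assign $\sigma^*$ to all other knots. The first congruence then holds.

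It remains to show that the pair of sums is a submersion as a function of the interior slopes. Its derivative with respect to $\sigma_l$ is $(z_l(U^1),z_l(U^2))\otimes q'(\sigma_l)$. So it suffices to show that the vectors $(z_l(U^1),z_l(U^2))$ at any two interior knots are linearly independent.

Otherwise, a nontrivial combination of $U^1$ and $U^2$ is a cubic spline on $[h_1,h_L]$ with only $L-4$ interior knots $\tilde h_i$, which vanishes at $h_1,\dots,h_L$. These knots satisfy $h_i<\tilde h_i<h_{i+4}$. By the Schoenberg–Whitney theorem [21], these inequalities force the spline to vanish on $[h_1,h_L]$. This contradicts the choice of the derivatives at $h_1$. □

We now prove Proposition 3. The row factors $\sigma_i$ in (4) multiply the Schur complement by $\operatorname{diag}(\sigma_1,\dots,\sigma_p)$. These $p$ slopes will be chosen independently of $B$, so we may omit the row factors.

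*Step 1: choice of the clusters.* Fix distinct points $\kappa_1,\dots,\kappa_p,\lambda_1,\dots,\lambda_p\in I$. For a $C^2$ function $G$ on $I$ put
$$
[G]=\Big(\big(G(\kappa_a)\big)_a,\ \big((G,G',G'')(\lambda_a)\big)_a\Big)\in\mathbb R^p\times\mathbb R^{3p}.
$$
Set $f_a=[F(\cdot;\kappa_a,\sigma_a)]$ and $q_a(\sigma)=[F(\cdot;\lambda_a,\sigma)]/\omega(\lambda_a,\sigma)$.

By Lemma 3(b), the values of each $q_a$ span $\mathbb R^{4p}$. By the same lemma, we can successively choose $\sigma_a$ and $\sigma_a^*$ so that the $\mathbb R^{3p}$-components of the $2p$ vectors $f_a$, $q_a(\sigma_a^*)$ are linearly independent.

Apply Lemma 4 to $q_a$ and $\sigma_a^*$ with
$$
X_a=f_a-(Be_a,0),
$$
where $e_a$ is the $a$-th unit vector. This yields knots $h_{al}$ and open sets $\Omega_a$. Choose $\widetilde X_a\in\Omega_a$ so that the $\mathbb R^{3p}$-components of the vectors $X_a,\widetilde X_a,q_a(\sigma_a^*)$ form a basis. Let $\sigma_{al}$ be the corresponding slopes.

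The first $p$ rare species have caps $\kappa_a$ and slopes $\sigma_a$. The others have caps $\lambda_a+\delta h_{al}$ and slopes $\sigma_{al}$, with $\delta>0$ small. By Lemma 4, their total number can be any large integer.

*Step 2: the limit $\delta\to0$.* For $y\in\mathbb R^p$ and $z=(z_{al})$ let
$$
G(\kappa)=\sum_ay_aF(\kappa;\kappa_a,\sigma_a)+\sum_{a,l}z_{al}\,\frac{F(\kappa;\lambda_a+\delta h_{al},\sigma_{al})}{\omega(\lambda_a+\delta h_{al},\sigma_{al})}.
$$
The block $A_{22}$ is invertible exactly when the conditions $G(\lambda_a+\delta h_{al})=0$ determine $z$ uniquely from $y$. In that case the Schur complement maps $y$ to $(G(\kappa_a))_a$.

By Lemma 3(a),
$$
G(\lambda_a+\delta h)=\sum_{d=0}^3G_{ad}\,\delta^dh^d+\delta^3\sum_lz_{al}(h-h_{al})_+^3+O(\delta^4).
$$
All terms are linear in $(y,z)$. The forms $G_{ad}$ are continuous in $\delta$, and at $\delta=0$ they are the left Taylor coefficients of $G$ at $\lambda_a$. Introduce additional unknowns $g_{ad}$ for $d\le2$, and put
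$$
U_a(h)=\sum_{d\le2}g_{ad}h^d+G_{a3}h^3+\sum_lz_{al}(h-h_{al})_+^3 .
$$
The conditions on $G$ are equivalent to
$$
G_{ad}=\delta^{3-d}g_{ad}\quad(d\le2),\qquad U_a(h_{al})=O(\delta),\tag{7}
$$
where $O(\delta)$ stands for linear forms in $(y,z)$ of that size. This is a square linear system for $(z,g)$ whose coefficients are continuous at $\delta=0$.

At $\delta=0$, system (7) says three things: each $U_a$ vanishes at its knots, its coefficient $c_0$ equals $G_{a3}$, and the $\mathbb R^{3p}$-component of $[G]$ is zero. Between its extreme knots, write $U_a=\alpha_aU_a^1+\tilde\alpha_aU_a^2$. Both extreme knots carry the slope $\sigma_a^*$, so $G$ depends on the outer coefficients of $U_a$ only through $c_L-c_0$. Therefore
$$
[G]=\sum_a\big(y_af_a+\alpha_aX_a+\tilde\alpha_a\widetilde X_a+\gamma_aq_a(\sigma_a^*)\big),
$$
where $\gamma_a$ is $c_L-c_0$ plus a fixed linear combination of $\alpha_a$ and $\tilde\alpha_a$.

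The $\mathbb R^{3p}$-component vanishes if and only if $\alpha_a=-y_a$ and $\tilde\alpha_a=\gamma_a=0$. This determines $G$, and then $c_0=G_{a3}$ determines $U_a$. So (7) is uniquely solvable at $\delta=0$, and its solution satisfies $[G]=(By,0)$. Consequently $A_{22}$ is invertible for small $\delta>0$, and the Schur complement tends to $B$.

*Step 3: the minors.* Fix such a $\delta$. Each principal minor of $A_{22}$ is analytic in the slopes. It is not identically zero, because Lemma 3(b) lets us choose its columns one at a time to be independent. An arbitrarily small change of the slopes therefore makes all these minors nonzero. □

## 4 Realization of prescribed dynamics

We are now ready to state the main result.

**Theorem 1.** *Let $\varphi^t$ be a smooth flow on a closed manifold $M$, let $\ell\ge1$, and let $\mathcal U$ be a $C^\ell$ neighbourhood of the diffeomorphism $\varphi^1\times\mathrm{id}$ of $M\times S^1$. For every sufficiently large $n$ there is a nonempty open set of parameters for which (1), with $n$ species and two resources, has a Poincaré map in the positive orthant that realizes $\mathcal U$.*

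**Corollary 1 (Chaotic coexistence).** *Let $d\ge1$. For every sufficiently large $n$ there is a nonempty open set of parameters for which (1), with $n$ species and two resources, has a compact, asymptotically stable invariant set $\mathcal A$ such that:*

1. *all $n$ densities are bounded away from zero on $\mathcal A$;*
2. *along every orbit in $\mathcal A$, the linearized flow expands a $d$-dimensional subspace at a uniform exponential rate;*
3. *the flow on $\mathcal A$ has positive topological entropy.*

**Remark 1.** Both statements hold for any number $k\ge2$ of resources. A further resource with a large supply is never limiting, and it only adds a fast variable $e_j$ in §2.1. Both fail for $k=1$ by [11].

### 4.1 Realization in Lotka–Volterra systems

We take $\mathcal U$ as in Theorem 1 and may assume that it is open. As in [14], we approximate a vector field by sums of functions of linear forms. The invariant manifold must attract in the whole phase space, and for this reason we encode the state in the amplitudes of linear oscillators.

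**Lemma 5.** *There are $p$, a real $p\times p$ matrix $B$ and $\beta^0\in\mathbb R^p$ such that the flow of $w'=Be^w+\beta^0$ realizes $\mathcal U$. Here $e^w=(e^{w_i})_i$.*

*Proof.* Embed $M$ in $\mathbb R^{k-1}$, and embed $M\times S^1$ in $\mathbb C^k$ by $(x,\alpha)\mapsto e^{i\alpha}(1,x)$. Near the image use the coordinates $\alpha=\arg Z_1$ and $(|Z_1|,Z_2/Z_1,\dots,Z_k/Z_1)$. Set $\alpha'=0$. In the remaining coordinates, extend the generator of $\varphi^t$ to a tubular neighbourhood with strong normal contraction. After a cutoff we obtain a smooth vector field $Y$ on $\mathbb C^k$ that satisfies $Y(e^{i\alpha}Z)=e^{i\alpha}Y(Z)$ and whose flow realizes $\mathcal U$.

For $a_j,f_j\in\mathbb C^k$ and $\gamma_j>0$, consider
$$
z'=iz+\nu\sum_jf_je^{w_j},\qquad w_j'=\operatorname{Re}(a_j\cdot z)+\gamma_j(1-e^{w_j}),\tag{8}
$$
where the dot product is bilinear. At $\nu=0$ we have $z=Ze^{it}$, and each $e^{w_j}$ solves a periodic logistic equation. With $\zeta=a_j\cdot Z$ and $\gamma=\gamma_j$, its positive periodic solution $x_\gamma$ has multiplier $e^{-2\pi\gamma}$ and is given by
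$$
\frac1{x_\gamma(t;\zeta)}=\gamma\int_0^\infty\exp\Big(-\gamma\tau+\operatorname{Im}\big(\zeta e^{i(t-\tau)}\big)-\operatorname{Im}\big(\zeta e^{it}\big)\Big)d\tau .
$$
So Lemma 1(b) applies to the time-$2\pi$ map of (8). The reduced vector field is
$$
\sum_jf_jG_{\gamma_j}(a_j\cdot Z),\qquad G_\gamma(\zeta)=\int_0^{2\pi}e^{-it}x_\gamma(t;\zeta)\,dt .\tag{9}
$$

As $\gamma\to0$, we have $x_\gamma\to e^{\operatorname{Im}(\zeta e^{it})}/I_0(|\zeta|)$, locally uniformly with all derivatives in $\zeta$. Here $I_0,I_1$ are the modified Bessel functions. Writing $j_m$ for the positive zeros of the Bessel function $J_0$, we obtain
$$
G_\gamma(\zeta)\to G_0(\zeta)=-2\pi i\,\zeta\,\frac{I_1(|\zeta|)}{|\zeta|I_0(|\zeta|)}=-4\pi i\,\zeta\sum_{m\ge1}\frac1{|\zeta|^2+j_m^2}.
$$
In the Taylor series of $G_0$, every term $\zeta^{h+1}\bar\zeta^h$ has a nonzero coefficient.

Consider the closed complex span of the functions $G_\gamma(a\cdot Z)$ in $C^\ell$ of a large ball. It contains $G_0(ta\cdot Z)$ for real $t$. Differentiating at $t=0$ shows that it contains all $(a\cdot Z)^{h+1}(\overline{a\cdot Z})^h$. Comparing coefficients in $a,\bar a$ shows that it contains every monomial of bidegree $(h+1,h)$.

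These monomials span the components of the equivariant polynomial vector fields. Such fields approximate $Y$ in $C^\ell$, by polynomial approximation and averaging over $S^1$. Hence (9) can be chosen $C^\ell$-close to $Y$, and the flow of (8) realizes $\mathcal U$ for some $\nu>0$.

Finally, on the right-hand side of (8), replace each real coordinate $\xi$ of $z$ by $(e^{\eta\xi}-1)/\eta$. For small $\eta>0$ the flow still realizes $\mathcal U$ by (P). In the variables $\eta\xi$ and $w_j$ it has the required form. □

### 4.2 Elimination of the clusters (Proof of Theorem 1 and Corollary 1)

Take $B$ and $\beta^0$ from Lemma 5. By Proposition 3 and (P), for every large $\hat n$ we may assume that $B=A_{11}-A_{12}A_{22}^{-1}A_{21}$ and that all principal minors of $A_{22}$ are nonzero.

By the Fisher–Fuller theorem [7, 2], a real matrix with positive leading principal minors has positive eigenvalues after multiplication by a suitable positive diagonal matrix. Adjusting the signs of the columns first, we obtain a real diagonal matrix $\Delta$ such that $A_{22}\Delta$ is Hurwitz.

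In (4), split $w=(w^1,w^2)$ and set $w^2=\rho v$. Give the first $p$ species the weights $m_i=1$, and give the others the diagonal entries of $\Delta/\rho$. With $\mathbf 1=(1,\dots,1)$, choose
$$\beta=(\beta^0,0)-\rho^{-1}(A_{12}\Delta\mathbf 1,\,A_{22}\Delta\mathbf 1).$$
Then (4) reads
$$
\begin{aligned}
(w^1)'&=A_{11}e^{w^1}+A_{12}\Delta v+\beta^0+O(\rho),\\
\rho v'&=A_{21}e^{w^1}+A_{22}\Delta v+O(\rho).
\end{aligned}
$$
The reduced equation is $(w^1)'=Be^{w^1}+\beta^0$. By Lemma 1(a), the flow of (4) realizes $\mathcal U$ for a small $\rho>0$, which we now fix.

Lemma 2 then gives a system (2) with $\hat n+4$ species whose Poincaré map realizes $\mathcal U$. Proposition 1 transfers this to (1) with $n=\hat n+5$. This proves Theorem 1.

For Corollary 1, let $\varphi^t$ be the geodesic flow of a closed hyperbolic manifold of dimension $d+1$. Its unstable bundle has dimension $d$. Choose $\mathcal U$ so small that all its members preserve and uniformly expand a cone field around this bundle.

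Let $\mathcal A$ be the union of the orbits of (1) through the manifold given by Theorem 1. Return times are bounded above and below, so $\mathcal A$ is compact and asymptotically stable, and properties 1 and 2 hold. Curves tangent to the cone field are stretched exponentially. They therefore contain exponentially many points whose orbit segments are separated by a fixed distance, which gives property 3. □

## 5 Conclusions and outlook

We have shown that competition for two essential resources in a constant, well-mixed environment can sustain chaotic coexistence of arbitrarily many species. This establishes the phenomenon simulated in [12], shows that it survives small changes of all parameters, and lowers the number of resources to the minimum.

The construction uses several nested singular limits. It gives no useful bound on the number of species or on the size of the parameter sets, so it does not decide how common the phenomenon is, which is the concern of [20]. It also does not treat the particular parameter values of [12]. Our species have different maximal growth rates $r_i$, and this freedom is essential in Lemma 3(b). It would be interesting to know whether Theorem 1 holds with equal $r_i$, and how few species suffice for chaos on two resources.

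## Appendix A. Construction of the resident cycle (Proof of Proposition 2)

For positive $Y=(x,\tilde x,y,z)$ and $\gamma\in(0,1)$, consider
$$
\begin{gathered}
x'=x(s-1),\qquad \tilde x'=3\tilde x(s-1),\qquad y'=y\big(1+\delta^{-1}\min\{s,0\}\big),\\
z'=z\big((2+\gamma)\min\{s,1\}-2\big),\qquad \varepsilon s=3+z-y-x-\tilde x .
\end{gathered}\tag{10}
$$
In logarithmic variables this is (2), except that $x$ and $\tilde x$ have no caps. As a result, $a=\frac13\log\tilde x-\log x$ is a first integral. We first construct a family of relaxation cycles parametrized by $a$, and then select one of them by capping $x$.

Differentiating the last equation of (10) gives $\varepsilon s'=H(s,Y)$, where $H$ is piecewise affine in $s$. With $W=x+3\tilde x$,
$$
H_0:=H(0,Y)=W-2z-y,\qquad H_1:=H(1,Y)=\gamma z-y .
$$
The slope of $H$ in $s$ is $\alpha:=H_1-H_0$ on $(0,1)$. It is $-W$ for $s>1$ and $\alpha-y/\delta$ for $s<0$.

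For small $\delta$, the equation $H=0$ thus has two attracting branches. At $\varepsilon=0$ the slow flow on both satisfies $x+\tilde x=3+z-y$.

* The upper branch is $s=1+H_1/W$, for $H_1>0$. On it $y'=y$ and $z'=\gamma z$.
* The lower branch is $s=\delta H_0/(y-\delta\alpha)$, for $H_0<0$. Its slow flow extends smoothly to $\delta=0$, where $x'=-x$, $\tilde x'=-3\tilde x$, $z'=-2z$ and $y'=y+H_0$.

A singular orbit follows each branch to its end and then jumps to the other at constant $Y$.

### A.1 A singular cycle for $\varepsilon=\delta=0$

For $0<\chi\le0.01$, put $\gamma=(1+4\chi)/(20+4\chi)$. With $q=2e^{-t}$, the lower flow has the solution
$$
x=7q,\quad\tilde x=q^3,\quad z=(5+\chi)q^2,\quad y=(q-1)^2(3-q)+\chi q^2 .
$$
It starts on $\{H_1=0\}$, and along it
$$
H_0=(q-1)(4q^2-11q+3)-3\chi q^2 .
$$
This is negative on $[1,2]$, positive at $q=0.9$, and has negative $q$-derivative on $[0.9,1]$. So the lower phase ends transversally at some $q_0\in(0.9,1)$, and $q_0\to1$ as $\chi\to0$.

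The ratio $p_0=y/z$ at $q_0$ satisfies $\chi/(5+\chi)\le p_0<\gamma$, and $p_0\to0$ as $\chi\to0$. In particular $H_1>0$ there, and the orbit jumps to the upper branch. The upper phase ends transversally when $y/z=\gamma$. Since $a$ is conserved, the orbit closes if and only if
$$
q_0^2\,(\gamma/p_0)^{\gamma/(1-\gamma)}=4 .
$$
The exponent equals $(1+4\chi)/19$. The left-hand side tends to infinity as $\chi\to0$, and it is less than $26^{1/3}<4$ at $\chi=0.01$. We fix a value of $\chi$ at which equality holds.

Next, $\frac{d}{dq}(y/z)=0$ at $q=2$. So the lower flow starts tangent to the curve $\{H_1=0\}$ in the two-dimensional level set of $a$. The return map of this curve therefore has derivative zero at its fixed point. Hence the cycle continues to a smooth family of attracting singular cycles for nearby $a$.

*We claim that $\max s$ strictly decreases with $a$ along this family.* Modulo a time shift, the derivative of the initial point with respect to $a$ is $(-c,c,0,0)$ with $c>0$. Along the lower phase this gives
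$$
\partial_az=0,\qquad\partial_ay=c(e^{-t}-e^{-3t}),\qquad\partial_aH_0=c(4e^{-3t}-2e^{-t}).
$$
At the exit we have $e^{-t}<\frac12$, so $\partial_aH_0<0$ and the exit is delayed. There $y'=y>0$ and $z'<0$. Thus, as $a$ increases, $y$ increases and $z$ decreases at the exit point.

At the start of the upper phase, $s-1=(\gamma-p_0)/(2+p_0)$, which therefore has negative derivative in $a$. Along the upper phase, $y=Cz^{1/\gamma}$ with $\partial_aC>0$, and
$$s-1=\frac{\gamma z-y}{W(z-y,a)} .$$
Here $W$ increases with $a$, and its derivative in the first argument lies in $(1,3)$. Since $\gamma z\le1.04$ and $W\ge7q_0>6$, the quotient has negative derivative in $y$. So $s$ has negative derivative in $a$ at fixed $z$ as well. At the end of the upper phase $s=1$, which is not the maximum. This proves the claim.

### A.2 Persistence for $\delta>0$ and $\varepsilon>0$

Restrict $a$ to a small interval $[a_-,a_+]$. The singular cycles, their attractivity and the inequality $\max s|_{a_-}>\max s|_{a_+}$ persist for small $\delta>0$. On the lower branch $s=O(\delta)$, so the mean of $\min\{s,\frac12\}$ is positive. Fix such a $\delta$.

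We show that the return map of (10) to $\{s=0,\ H_0<0\}$ converges in $C^1$ to the singular one as $\varepsilon\to0$. Treat $s$ as a fast variable governed by $\varepsilon s'=H$. In the regions $s<0$ and $s>1$, Lemma 1(a) applies. The exit point and the exit velocity $s'$ converge in $C^1$, and the limiting velocity is nonzero.

It remains to consider the jumps. We treat the upward one; the downward one is the same with signs reversed. The velocity $p=s'$ satisfies
$$\varepsilon p'=\alpha p+h,\qquad h=H_Y\cdot Y' .$$
Near the exit value of $Y$ we have $\alpha>0$. Also $h>0$ for small $s$, because $H_0$ increases through zero. Hence $dp/ds\ge\alpha/\varepsilon$ for small $s$, and afterwards $p$ is of order $1/\varepsilon$. So $\alpha+h/p\ge\alpha/2$ throughout the jump.

With $\rho=\log p$ as the independent variable,
$$
\frac{ds}{d\rho}=\frac{\varepsilon e^\rho}{\alpha+he^{-\rho}},\qquad\frac{dY}{d\rho}=\frac{\varepsilon Y'}{\alpha+he^{-\rho}} .
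$$
The jump takes a $\rho$-interval of length $O(|\log\varepsilon|)$. On it, $e^{-\rho}$ and $\varepsilon e^\rho=H$ are bounded, and $H$ is bounded away from zero at the end. The derivatives of the right-hand sides in $(s,Y)$ are $O(\varepsilon e^\rho+\varepsilon)$, and so have bounded integrals. By Gronwall's inequality, the solution and the final value of $\rho$ have bounded derivatives in the initial data. The second equation then shows that the change of $Y$ is $O(\varepsilon|\log\varepsilon|)$ in $C^1$.

Thus, for a fixed small $\varepsilon$, system (10) has a smooth family of regular periodic orbits with signals $s(t,a)$. Each is linearly attracting within its level set of $a$ and has properties 2 and 3 of Proposition 2. The function $\bar s(a)=\max_ts(t,a)$ is Lipschitz and satisfies $\bar s(a_-)>\bar s(a_+)$.

### A.3 Removal of the first integral

Choose $a_*$ at which $\bar s$ is differentiable with $\bar s'(a_*)<0$, and write $s(t)=s(t,a_*)$. At every maximum point of $s$ we have $\partial_as=\bar s'(a_*)$. For small $\eta>0$, put $\kappa=\bar s(a_*)-\eta$ and replace the first equation of (10) by
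$$
x'=x\big(\min\{s,\kappa\}-1+\beta\big).
$$
Denote the signal of the modified system by $\hat s$. Then $a'=(\hat s-\kappa)_+-\beta$.

We look for a periodic orbit that starts on the section with $a=a_*$. The unknowns are the initial values $(y,z)$ and the constant $\beta$. Without the cap, the known cycle with $\beta=0$ is a nondegenerate solution.

For data within distance $\eta$ of this solution, Gronwall's inequality gives $\hat s-s=O(\eta)$. So the time $\tau$ spent in $\{\hat s>\kappa\}$ tends to zero with $\eta$, and
$$
E:=\int(\hat s-\kappa)_+\,dt=O(\eta\tau).
$$
The cap changes the return map by $O(E)=o(\eta)$. Brouwer's theorem thus yields a periodic orbit, and nondegeneracy gives $\beta=O(E)$ and $\hat s-s=O(E)$. We have $\tau>0$, since otherwise $E=0$ and $\hat s=s$, which exceeds $\kappa$.

This orbit is regular. Indeed, $s$ is analytic and nonconstant near each of its maximum points, so $|s'|\ge\bar s(a_*)-s$ near them. Where $\hat s=\kappa$ we have $\hat s'-s'=O(E)$, and hence $|\hat s'|\ge\eta-O(E)>0$.

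Finally, the coefficients of the variational equation change by $O(\tau)$ in $L^1$, so the linearized return map changes by $O(\tau)$. The unperturbed map has two eigenvalues inside the unit circle and the simple eigenvalue $1$. For the latter, the left eigenvector is $da$ and the right eigenvector is tangent to the family of cycles. The perturbed eigenvalue is therefore
$$
1+\int_{\{\hat s>\kappa\}}\partial_as\,dt+O(|\beta|+\tau^2)=1+\tau\big(\bar s'(a_*)+o(1)\big),
$$
which lies in $(0,1)$ for small $\eta$. Giving $\tilde x$ any cap above $\max\hat s$ completes the proof. □

## References

1. R.A. Armstrong, R. McGehee, Coexistence of species competing for shared resources. *Theor. Popul. Biol.* 9 (1976), 317–328.
2. C.S. Ballantine, Stabilization by a diagonal matrix. *Proc. Amer. Math. Soc.* 25 (1970), 728–734.
3. P. Berger, Persistence of laminations. *Bull. Braz. Math. Soc.* 41 (2010), 259–319.
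4. M. Chirilus-Bruckner, P. van Heijster, H. Ikeda, J.D.M. Rademacher, Unfolding symmetric Bogdanov–Takens bifurcations for front dynamics in a reaction–diffusion system. arXiv:1901.06057 (2019).
5. M. Chirilus-Bruckner, P. van Heijster, J.D.M. Rademacher, Chaotic motion and singularity structures of front solutions in multi-component FitzHugh–Nagumo-type systems. Preprint (2024).
6. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations. *J. Differential Equations* 31 (1979), 53–98.
7. M.E. Fisher, A.T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes. *Proc. Cambridge Philos. Soc.* 54 (1958), 417–425.
8. J.P. Grover, *Resource Competition*. Chapman & Hall, 1997.
9. M.W. Hirsch, C.C. Pugh, M. Shub, *Invariant Manifolds*. Lecture Notes in Math. 583, Springer, 1977.
10. S.B. Hsu, K.S. Cheng, S.P. Hubbell, Exploitative competition of microorganisms for two complementary nutrients in continuous cultures. *SIAM J. Appl. Math.* 41 (1981), 422–444.
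11. S.B. Hsu, S. Hubbell, P. Waltman, A mathematical theory for single-nutrient competition in continuous cultures of micro-organisms. *SIAM J. Appl. Math.* 32 (1977), 366–383.
12. J. Huisman, F.J. Weissing, Biodiversity of plankton by species oscillations and chaos. *Nature* 402 (1999), 407–410.
13. G.E. Hutchinson, The paradox of the plankton. *Amer. Nat.* 95 (1961), 137–145.
14. V. Kozlov, S. Vakulenko, On chaos in Lotka–Volterra systems: an analytical approach. *Nonlinearity* 26 (2013), 2299–2314.
15. B. Li, Periodic coexistence in the chemostat with three species competing for three essential resources. *Math. Biosci.* 174 (2001), 27–40.
16. B. Li, H.L. Smith, How many species can two essential resources support? *SIAM J. Appl. Math.* 62 (2001), 336–366.
17. B. Li, H.L. Smith, Periodic coexistence of four species competing for three essential resources. *Math. Biosci.* 184 (2003), 115–135.
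18. K. Nipp, D. Stoffer, *Invariant Manifolds in Discrete and Continuous Dynamical Systems*. European Mathematical Society, 2013.
19. P. Poláčik, High-dimensional ω-limit sets and chaos in scalar parabolic equations. *J. Differential Equations* 119 (1995), 24–53.
20. P. Schippers, A.M. Verschoor, M. Vos, W.M. Mooij, Does "supersaturated coexistence" resolve the "paradox of the plankton"? *Ecol. Lett.* 4 (2001), 404–407.
21. I.J. Schoenberg, A. Whitney, On Pólya frequency functions III. *Trans. Amer. Math. Soc.* 74 (1953), 246–259.
22. S. Smale, On the differential equations of species in competition. *J. Math. Biol.* 3 (1976), 5–7.
23. D. Tilman, *Resource Competition and Community Structure*. Princeton University Press, 1982. See also [8].
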